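\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A direct proof of weak conditional convergence]{On a direct proof of weak conditional convergence of bivariate Archimedean copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasper, Fuchs and Trutschnig showed that six notions of convergence coincide for bivariate Archimedean copulas, among them pointwise convergence and weak convergence of almost all conditional distributions. The known proofs first establish convergence of the generators. We show that this step can be skipped: the conditional distribution functions of an Archimedean copula lie between two explicit quotients formed from values of the copula alone, and these bounds pass to the limit. The same bounds and dominated convergence lead to the remaining equivalences. The proof uses no earlier convergence theorem for Archimedean copulas, and it covers strict and non-strict copulas at once.
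\end{abstract}

\maketitle

\section*{Keywords}
Archimedean copula, Extreme Value copula, Markov kernel, weak conditional convergence, Kendall distribution function

\section{Introduction}

Suppose that a sequence $(C_n)_{n\in\mathbb N}$ of bivariate copulas converges pointwise to a copula $C$. Conditional distribution functions are partial derivatives of the copula, so in general they need not converge. Kasper, Fuchs and Trutschnig \cite[Theorem 4.2]{KFT} proved that almost all of them do converge weakly if $C,C_1,C_2,\ldots$ are Archimedean. More precisely, they showed that in this class pointwise convergence is equivalent to five other properties (see Theorem \ref{main} below). The purpose of this note is to give a simpler proof of the full statement.

The original proof has two stages. The first stage obtains convergence of the Kendall distribution functions from Charpentier and Segers \cite[Proposition 2]{CS}, and convergence of the generators $\varphi_n$ from Klement, Mesiar and Pap \cite[Theorem 8.14]{KMP}. The second stage consists of five lemmas and treats the two sides of the zero curve of $C$ separately. Below that curve it sorts subsequences by the limit of $\varphi_n(0)$ and then reaches a contradiction from the shape of the level curves.

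Later work on higher dimensions shortened the second stage. Kasper, Dietrich and Trutschnig \cite[Lemmas 4.3 and 4.4]{KDT} pass from the generators to their pseudoinverses, and from there to continuous convergence of the derivatives of the pseudoinverses. Kasper \cite[Lemma 4.2]{Kasper} inserts this into a formula for the Markov kernel. Read in dimension two, with one-sided derivatives, this is the shortest earlier proof known to us. Dietrich and Trutschnig \cite{DT} follow a similar route for Archimax copulas. All of these arguments need the generators to converge before they can say anything about conditional distributions.

Our proof goes directly from the copulas to their conditional distributions. It rests on one observation. For fixed $\eps>0$ and every $x>\eps$, the generator $\varphi$ drops by the same amount $\varphi(1-\eps)$ across the interval $[C(x,1-\eps),x]$. The endpoints of these intervals can be read off from $C$, and the unknown number $\varphi(1-\eps)$ cancels when we divide two increments of $C$ over such intervals. This yields upper and lower bounds for the conditional distribution functions which do not involve $\varphi$ and depend continuously on $C$ (Lemma \ref{bounds}). Weak conditional convergence then follows by squeezing. So the first stage is no longer an input, and the convergence of pseudoinverses, of their derivatives and of level curves is not needed at all. The results of the first stage are recovered afterwards in a few lines each.

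Several ingredients are not new. Squeezing derivatives between chord slopes is the classical way to prove convergence of derivatives of convex functions (see \cite{Rockafellar}), and Siburg and Strothmann \cite[Proposition 3.6]{SS} obtained weak conditional convergence of stochastically monotone copulas from the concavity or convexity of their sections. Archimedean copulas need not be stochastically monotone, which is why we measure chords in the scale $\varphi$. Under smoothness assumptions it is known that $\varphi'$ can be recovered, up to a factor, from the partial derivatives of $C$ (see, e.g., \cite{NPS}); our bounds are a finite-difference form of this idea. The step from Kendall distribution functions to generators uses the inversion formula of Genest and Rivest \cite{GR}, and its conclusion is due to \cite{CS}. To our knowledge, Lemma \ref{bounds} and its use for convergence are new.

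Section 2 fixes the notation, and Section 3 records two standard facts on weak conditional convergence. Section 4 contains the theorem and its proof. Section 5 adds, for completeness, the short argument for the Extreme Value counterpart \cite[Theorem 5.1]{KFT}.

\section{Notation and preliminaries}

We use the following basic properties of a bivariate copula $C$ (see \cite{DS,Nelsen}). It is non-decreasing and $1$-Lipschitz in each argument, and it satisfies $C(x,1)=x$ and $x+y-1\le C(x,y)\le\min\{x,y\}$. Pointwise convergence of copulas is the same as convergence in the uniform metric $d_\infty$. `Almost every' always refers to Lebesgue measure.

If $(X,Y)$ has distribution function $C$, then $K_C$ denotes any version of the regular conditional distribution of $Y$ given $X$, called a \emph{Markov kernel} of $C$. Thus
\begin{equation}\label{disint}
C(x,y)=\int_0^x K_C(t,[0,y])\dd t .
\end{equation}
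In particular, for each fixed $y$ we have $K_C(x,[0,y])=\partial_1C(x,y)$ for almost every $x$. The metric $D_1$ of \cite{T} is
\[
D_1(B,C)=\int_0^1\!\!\int_0^1\big|K_B(x,[0,y])-K_C(x,[0,y])\big|\dd x\dd y .
\]
The \emph{Kendall distribution function} of $C$ is the distribution function of $C(X,Y)$. For a function $g$ we write $D^+g$ for its right-hand derivative and $\Cont(g)$ for the set of its continuity points in $(0,1)$. If $g$ is monotone, this set has countable complement in $(0,1)$.

\section{Weak conditional convergence}

\begin{Def}[{\cite[Definition 3.1]{KFT}}]
We write $C_n\xrightarrow{\rm wcc}C$, and speak of \emph{weak conditional convergence}, if $K_{C_n}(x,\cdot)$ tends weakly to $K_C(x,\cdot)$ for almost every $x\in[0,1]$.
\end{Def}

The next lemma holds for arbitrary copulas and is well known (see \cite{KFT,T}).

\begin{Lemma}\label{general}
Let $C,C_1,C_2,\ldots$ be copulas.
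\begin{enumerate}
\item[(i)] If for each $y\in(0,1)$ we have $K_{C_n}(x,[0,y])\to K_C(x,[0,y])$ for almost every $x$, then $C_n\xrightarrow{\rm wcc}C$.
\item[(ii)] Weak conditional convergence implies $D_1$-convergence, and $D_1$-convergence implies pointwise convergence.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For almost every $x$ the convergence holds at all rational $y\in(0,1)$ simultaneously. Convergence of distribution functions on a dense set implies weak convergence.

(ii) Under weak conditional convergence, for almost every $x$ the integrand of $D_1(C_n,C)$ tends to $0$ for all but countably many $y$. Dominated convergence gives $D_1(C_n,C)\to0$. Next, fix $x$ and put $h_n(y)=C_n(x,y)-C(x,y)$. This function is $1$-Lipschitz and vanishes at $0$ and $1$. Together with \eqref{disint} this gives $\max|h_n|^2\le\int_0^1|h_n(y)|\dd y\le D_1(C_n,C)$.
\end{proof}

\section{Archimedean copulas}

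A \emph{generator} is a convex, strictly decreasing function $\varphi:[0,1]\to[0,\infty]$ with $\varphi(1)=0$. As in \cite{KFT} we assume throughout that $\varphi(0)=\varphi(0+)$ and $\varphi(\frac12)=1$. The \emph{Archimedean copula} $C$ with generator $\varphi$ is determined by
\begin{equation}\label{arch}
\varphi(C(x,y))=\min\{\varphi(x)+\varphi(y),\varphi(0)\}.
\end{equation}
It is called strict if $\varphi(0)=\infty$. We will work with the function
\[
w(t):=-\frac{1}{D^+\varphi(t)}\quad\text{for }t\in(0,1),\qquad w(0):=0 .
\]
The convention $w(0)=0$ is used for strict and non-strict copulas alike. By convexity, $w$ is non-decreasing on $[0,1)$ and positive on $(0,1)$, we have $\Cont(w)=\Cont(D^+\varphi)$, and
\begin{equation}\label{phi}
\varphi(x)=\int_x^1\frac{\mathrm{d}t}{w(t)},\qquad x\in[0,1].
\end{equation}
The only further fact we quote is the textbook formula for the Kendall distribution function $F$ of $C$ (see \cite{GR} or \cite[Theorem 4.3.4]{Nelsen}):
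\begin{equation}\label{kendall}
F(x)=x+w(x)\varphi(x),\qquad x\in(0,1).
\end{equation}
For a copula $C_n$ the corresponding objects are denoted by $\varphi_n$, $w_n$ and $F_n$.

\begin{Th}[{\cite[Theorem 4.2]{KFT}}]\label{main}
For Archimedean copulas $C,C_1,C_2,\ldots$ the following six properties are equivalent:
\begin{enumerate}
\item[(a)] $C_n(x,y)\to C(x,y)$ for all $x,y\in[0,1]$;
\item[(b)] $F_n(x)\to F(x)$ for all $x\in\Cont(D^+\varphi)$;
\item[(c)] $\varphi_n(x)\to\varphi(x)$ for all $x\in(0,1]$;
\item[(d)] $D^+\varphi_n(x)\to D^+\varphi(x)$ for all $x\in\Cont(D^+\varphi)$;
\item[(e)] $D_1(C_n,C)\to0$;
\item[(f)] $C_n\xrightarrow{\rm wcc}C$.
\end{enumerate}
\end{Th}

We prepare the proof with two inequalities for a single copula. The first is a mean value inequality. It also gives the known form of the Markov kernel (compare \cite{FT}).

\begin{Lemma}\label{meanvalue}
Let $C$ be Archimedean and $y\in[0,1]$. For $0<x<x'<1$ we have
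\begin{equation}\label{mv}
w(C(x,y))\le\frac{C(x',y)-C(x,y)}{\varphi(x)-\varphi(x')}\le w(C(x',y)).
\end{equation}
Consequently, for almost every $x$,
\begin{equation}\label{kernel}
K_C(x,[0,y])=\frac{w(C(x,y))}{w(x)} .
\end{equation}
\end{Lemma}

\begin{proof}
Put $s=C(x,y)$ and $s'=C(x',y)$. If $s'=0$, all three terms in \eqref{mv} vanish. Otherwise \eqref{arch} and \eqref{phi} give
\[
\int_s^{s'}\frac{\mathrm{d}t}{w(t)}=\varphi(s)-\varphi(s')\le\varphi(x)-\varphi(x'),
\]
with equality if $s>0$. The bound $w(t)\le w(s')$ yields the right inequality in \eqref{mv}. The left one follows from $w(t)\ge w(s)$ if $s>0$, and is trivial if $s=0$. Finally, at each continuity point $x$ of the monotone function $w(C(\cdot,y))$, letting $x'\downarrow x$ in \eqref{mv} shows that $C(\cdot,y)$ has right-hand derivative $w(C(x,y))/w(x)$. This proves \eqref{kernel}.
\end{proof}

The second inequality is the key step. For a copula $C$ and a fixed $\eps\in(0,\frac12)$ define
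\[
S_C(x,y):=C(x,y)-C\big(C(x,1-\eps),y\big).
\]
This is the mass that $C$ assigns to the rectangle $[C(x,1-\eps),x]\times[0,y]$. No generator appears in the definition, and the Lipschitz property gives
\begin{equation}\label{Scont}
|S_B(x,y)-S_C(x,y)|\le3\,d_\infty(B,C)
\end{equation}
for all copulas $B$ and $C$.

\begin{Lemma}\label{bounds}
Let $C$ be Archimedean, $y\in[0,1]$ and $x,z\in(\eps,1-\eps)$. Then
\begin{equation}\label{chain}
\frac{w(C(x-\eps,y))}{w(z+\eps)}
\le\frac{S_C(x,y)}{S_C(z+\eps,1)}
\le\frac{w(C(x,y))}{w(z)}
\le\frac{S_C(x+\eps,y)}{S_C(z,1)}
\le\frac{w(C(x+\eps,y))}{w(z-\eps)},
\end{equation}
and all denominators are positive.
\end{Lemma}

\begin{proof}
For $t\in(\eps,1)$ put $t^*=C(t,1-\eps)$. Then $t^*\ge t-\eps>0$, so \eqref{arch} gives $\varphi(t^*)-\varphi(t)=\varphi(1-\eps)>0$. Applying \eqref{mv} to the points $t^*<t$ and using monotonicity, we get
\[
w(C(t-\eps,y))\le\frac{S_C(t,y)}{\varphi(1-\eps)}\le w(C(t,y)).
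\]
For $y=1$ this reads
\[
0<w(t-\eps)\le\frac{S_C(t,1)}{\varphi(1-\eps)}\le w(t).
\]
Dividing the first line at $t=x$ by the second line at $t=z+\eps$ gives the first two inequalities in \eqref{chain}. Dividing the first line at $t=x+\eps$ by the second line at $t=z$ gives the last two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (a)$\Rightarrow$(f)$\Rightarrow$(e)$\Rightarrow$(a) and (a)$\Rightarrow$(d)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a).

\smallskip
\emph{(a)$\Rightarrow$(f).} Let $y\in[0,1]$, $x\in\Cont(w(C(\cdot,y)))$ and $z\in\Cont(w)$, and let $\eps$ be small. Apply the two inner inequalities of \eqref{chain} to $C_n$, let $n\to\infty$ using \eqref{Scont}, and then apply the two outer inequalities to $C$. This shows that the lower and upper limits of $w_n(C_n(x,y))/w_n(z)$ lie between
\[
\frac{w(C(x-\eps,y))}{w(z+\eps)}\qquad\text{and}\qquad\frac{w(C(x+\eps,y))}{w(z-\eps)} .
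\]
Letting $\eps\downarrow0$ we obtain
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{w_n(C_n(x,y))}{w_n(z)}=\frac{w(C(x,y))}{w(z)} .
\end{equation}
For fixed $y$ we may take $z=x$ for all but countably many $x$. Hence (f) follows from \eqref{kernel} and Lemma \ref{general}(i).

\smallskip
\emph{(f)$\Rightarrow$(e)$\Rightarrow$(a).} This is Lemma \ref{general}(ii).

\smallskip
\emph{(a)$\Rightarrow$(d).} For $y=1$, equation \eqref{ratio} says that $w_n(x)/w_n(t)\to w(x)/w(t)$ for all $x,t\in\Cont(w)$. Fix $x\in\Cont(w)$. By \eqref{phi} and $\varphi_n(\frac12)=1$,
\[
w_n(x)=\int_{1/2}^1\frac{w_n(x)}{w_n(t)}\dd t .
\]
For any $z\in\Cont(w)$ with $z<\frac12$, the integrands are bounded by the convergent sequence $w_n(x)/w_n(z)$. Dominated convergence gives $w_n(x)\to w(x)$, which is (d).

\smallskip
\emph{(d)$\Rightarrow$(b).} Fix $x\in\Cont(w)$. By \eqref{phi} and \eqref{kendall},
\[
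F_n(x)=x+\int_x^1\frac{w_n(x)}{w_n(t)}\dd t .
\]
The integrands lie in $[0,1]$ and tend to $w(x)/w(t)$ almost everywhere, so $F_n(x)\to F(x)$.

\smallskip
\emph{(b)$\Rightarrow$(c).} The case $x=1$ is trivial, so fix $x\in(0,1)$. By \eqref{kendall}, the locally Lipschitz function $\log\varphi_n$ has derivative $-1/(F_n(t)-t)$ almost everywhere on $(0,1)$. Hence
\[
\log\varphi_n(x)=\int_x^{1/2}\frac{\mathrm{d}t}{F_n(t)-t},
\]
and likewise for $\varphi$. The integrands converge almost everywhere, and it remains to bound them on the interval $[\alpha,\beta]$ with endpoints $x$ and $\frac12$. Put $c=\frac13w(\frac\alpha2)\varphi(\beta)>0$, so that $F(s)-s\ge3c$ on $[\frac\alpha2,\beta]$. Choose a finite set $P\subseteq\Cont(w)\cap[\frac\alpha2,\beta]$ that meets $[t-c,t]$ for every $t\in[\alpha,\beta]$. For large $n$ we have $F_n(s)-s\ge2c$ for all $s\in P$. Since $F_n$ is non-decreasing, it follows that $F_n(t)-t\ge c$ on $[\alpha,\beta]$. Dominated convergence now gives (c).

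\smallskip
\emph{(c)$\Rightarrow$(a).} All copulas agree on the boundary of the unit square, so let $x,y,t\in(0,1)$. By \eqref{arch}, $C(x,y)-t$ has the same sign as $\varphi(t)-\varphi(x)-\varphi(y)$, and likewise for $C_n$. Thus (c) shows that each of the strict inequalities $C(x,y)>t$ and $C(x,y)<t$ is inherited by $C_n$ for large $n$. As $t$ is arbitrary, $C_n(x,y)\to C(x,y)$.
\end{proof}

\begin{Rem}
The proof does not have to ask whether $\varphi_n(0)$ converges, nor on which side of the zero curve the point $(x,y)$ lies. The region below that curve, which needs the longest argument in \cite{KFT}, is simply the case in which the last term of \eqref{chain} equals $0$ for small $\eps$.
\end{Rem}

\section{Extreme Value copulas}

A \emph{Pickands dependence function} is a convex function $A$ on $[0,1]$ with $\max\{t,1-t\}\le A(t)\le1$. The corresponding \emph{Extreme Value copula} is given by
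\begin{equation}\label{ev}
-\log C(e^{-s},e^{-r})=(s+r)\,A\Big(\frac{s}{s+r}\Big),\qquad s,r>0 .
\end{equation}
Here the scale $-\log$ is the same for all copulas in the class, so ordinary chord slopes suffice. The following proof is in substance the one in \cite{KFT}, which is already short, and we claim no novelty for it.

\begin{Th}[{\cite[Theorem 5.1]{KFT}}]
For Extreme Value copulas $C,C_1,C_2,\ldots$ with Pickands dependence functions $A,A_1,A_2,\ldots$ the following properties are equivalent:
\begin{enumerate}
\item[(a)] $C_n\to C$ pointwise;
\item[(b)] $A_n\to A$ pointwise on $[0,1]$;
\item[(c)] $D^+A_n\to D^+A$ pointwise on $\Cont(D^+A)$;
\item[(d)] $D_1(C_n,C)\to0$;
\item[(e)] $C_n\xrightarrow{\rm wcc}C$.
\end{enumerate}
\end{Th}

\begin{proof}
If convex functions $g_n$ converge pointwise to $g$ on an open interval, then letting first $n\to\infty$ and then $\eps\downarrow0$ in
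\[
\frac{g_n(s)-g_n(s-\eps)}{\eps}\le D^+g_n(s)\le\frac{g_n(s+\eps)-g_n(s)}{\eps}
\]
shows that $D^+g_n(s)\to D^+g(s)$ at every continuity point $s$ of $D^+g$. In particular (b) implies (c). Conversely, (c) implies (b) because $A_n(t)=1+\int_0^tD^+A_n(u)\dd u$ and $|D^+A_n|\le1$. The equivalence of (a) and (b) is immediate from \eqref{ev}.

Now assume (a), fix $y\in(0,1)$, and put $g_n(s)=-\log C_n(e^{-s},y)$ for $s>0$. By \eqref{ev}, $g_n$ is the perspective function of $A_n$ restricted to a line, so it is convex. The $g_n$ converge pointwise to the analogous function $g$ of $C$. Hence, for almost every $x$,
\[
K_{C_n}(x,[0,y])=\frac{C_n(x,y)}{x}\,D^+g_n(-\log x)\longrightarrow\frac{C(x,y)}{x}\,D^+g(-\log x)=K_C(x,[0,y]).
\]
Lemma \ref{general} gives (e), as well as (e)$\Rightarrow$(d)$\Rightarrow$(a).
\end{proof}

\end{document}
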